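\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\F}{\ensuremath{\mathbb{F}}}
\newcommand{\Q}{\ensuremath{\mathbb{Q}}}
\newcommand{\PP}{\ensuremath{\mathbb{P}}}
\newcommand\cO{\mathcal{O}}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Prob}{Prob}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}

\begin{document}

\title[Minimized systems without nonsingular zeros]
{Minimized systems of quadratic forms without nonsingular zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The minimization method reduces Artin's conjecture for $r$ quadratic forms
over a $p$-adic field to finding a nonsingular zero of a minimized system over
the residue field $\F_q$. Such a zero is known to exist when $q$ is large in
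terms of $r$. We show that the dependence on $r$ cannot be removed. For every
$q$ and every $r>q$ we construct $r$ integral quadratic forms in $4r-2q$
variables whose reduction is minimized and which have no nontrivial $p$-adic
zero. The reductions are towers of conics, and we prove that a minimized tower
has a nonsingular zero as soon as $q>4r$.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a complete discretely valued field with valuation ring $\cO$ and
finite residue field $F$ of cardinality $q$. Artin's conjecture
\cite[Preface]{Artin} predicts that $r$ quadratic forms over $K$ in more than
$4r$ variables have a nontrivial common zero. This paper concerns the limits
of the method behind the following result.

\begin{theorem} \textbf{\emph{Heath-Brown's Theorem \cite{HB-Systems}.}}
\label{TheoremHeathBrown}
If $K$ is a $p$-adic field and $q \geq (2r)^r$, then any $r$ quadratic forms
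over $K$ in more than $4r$ variables have a nontrivial common zero over $K$.
\end{theorem}

The method goes back to Birch, Lewis and Murphy \cite{BLM}, Birch and Lewis
\cite{BL}, and Schmidt \cite{Schmidt}. One first chooses an integral model of
the system that minimizes the valuation of an invariant. Its reduction is then
\emph{$F$-minimized}: for no $s \geq 1$ do $s$ independent linear combinations
of the forms vanish on a subspace of codimension at most $2s$. One next shows,
from this property alone, that the reduction has a nonsingular zero, and one
concludes by Hensel's Lemma.

The bound on $q$ in Theorem \ref{TheoremHeathBrown} grows with $r$. The set of
exceptional primes in the theorem of Ax and Kochen \cite{AxKochen} is also
allowed to depend on $r$. This leaves the following problem. \emph{Is there a
finite field $F$ over which every $F$-minimized system, with any number of
forms, has a nonsingular zero?} For such a field the method would prove
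Artin's conjecture for all $r$ at once (compare Question 2 in
\cite{HB-Forms}). Heath-Brown \cite{HB-Survey} showed by an example that
$\F_2$ does not have this property. We know of no earlier example over a
larger field. Our main result shows that no finite field has the property. In
fact a system with $F$-minimized reduction need not have a zero over $K$ at
all.

\begin{theorem} \textbf{\emph{Anisotropic systems with minimized reduction.}}
\label{TheoremAnisotropic}
For every $K$ and every $r \geq q+1$ there is a system of $r$ quadratic forms
over $\cO$ in $4r-2q$ variables which has $F$-minimized reduction and no
nontrivial zero over $K$.
\end{theorem}

For fixed $K$ the number of variables differs from Artin's bound by a
constant. Over the residue field we obtain the next theorem. Its second part
shows that the failure persists under a stronger form of minimality, and that
the rank of the Jacobian matrix can drop by a fixed proportion at every zero.

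\begin{theorem} \textbf{\emph{Absence of nonsingular zeros.}}
\label{TheoremSingular}
Let $F$ be any finite field, with $q$ elements.
\begin{enumerate}
\item For every $r \geq q+1$ and $n \geq 2r+2$ there is an $F$-minimized
system of $r$ quadratic forms in $n$ variables without a nonsingular zero
over $F$.
\item For every $k \geq 1$ there is a system of $r=k(q+1)$ quadratic forms
over $F$ with the following two properties. A subspace on which $s$
independent linear combinations of the forms vanish has codimension at least
$\bigl(2+\frac{1}{q+1}\bigr)s$. The Jacobian matrix has rank at most $r-k$ at
every zero over $F$.
\end{enumerate}
\end{theorem}

Thus a lower bound on $q$ that guarantees nonsingular zeros must grow at least
linearly with $r$. Our examples are towers of conics, in the sense of
Definition \ref{DefinitionTower}. Within this class, linear growth is the
correct order of magnitude.

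\begin{theorem} \textbf{\emph{A linear bound for towers.}}
\label{TheoremTowers}
If $q>4r$, then every $F$-minimized tower of $r$ conics has a nonsingular zero
over $F$.
\end{theorem}

These results are limited in two ways. They do not decide Artin's conjecture
for any field, since the systems in Theorem \ref{TheoremAnisotropic} have
fewer than $4r$ variables. Moreover we have not been able to extend Theorem
\ref{TheoremTowers} to all $F$-minimized systems, even with a polynomial in
$r$ in place of $4r$.

The proofs are elementary. The use of norm forms, and of the parity of their
valuations, to build anisotropic systems is classical. The point here is that
this can be done while keeping the reduction minimized. In section
\ref{SectionTowers} we show that minimality of a tower can be tested on one
form at a time. In section \ref{SectionConstruction} we give the construction
and prove Theorem \ref{TheoremAnisotropic}. Theorems \ref{TheoremSingular} and
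\ref{TheoremTowers} are proved in sections \ref{SectionSingular} and
\ref{SectionLinearBound}.

\subsection{Terminology and notation} \label{SubsectionNotation}
We write $v$ for the normalized valuation of $K$ and $\pi$ for a uniformizer.
There is no restriction on the characteristic of $K$ or of $F$.

Let $Q_1, \dots, Q_r$ be quadratic forms on a finite dimensional vector space
$V$ over $F$. For $\lambda \in F^r$ put $Q_\lambda = \sum_i \lambda_i Q_i$. A
subspace $\Lambda \subset F^r$ \emph{vanishes on} a subspace $U \subset V$ if
$Q_\lambda|_U = 0$ for all $\lambda \in \Lambda$. Following
\cite{HB-Systems,HB-Survey}, the system is \emph{$F$-minimized} if
$$
\codim U > 2 \dim \Lambda
$$
whenever a nonzero $\Lambda$ vanishes on $U$. A common zero is
\emph{nonsingular} if the Jacobian matrix has rank $r$ there.

Adjoining variables that do not occur in the forms keeps a system
$F$-minimized. Indeed, if $\Lambda$ vanishes on a subspace of the larger
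space, then it vanishes on the projection of that subspace to $V$, and
projecting does not increase the codimension.

Identify the quadratic extension of $F$ with $F^2$, and let $N$ be its norm
form. This binary form has only the trivial zero, and it takes each nonzero
value exactly $q+1$ times. Its polar form is nondegenerate, because the
extension is separable.

\section{Towers of conics} \label{SectionTowers}

\begin{definition} \label{DefinitionTower} \rm
A \emph{tower of $r$ conics} is a system of the shape
$$
Q_i = N(y_i) - c_i(x, y_1, \dots, y_{i-1}), \qquad i=1, \dots, r,
$$
where $x=(x_1, \dots, x_m)$ and the pairs $y_i=(u_i,w_i)$ are independent
variables, and the $c_i$ are quadratic forms over $F$.
\end{definition}

\begin{definition} \rm
A quadratic form $h$ on a vector space $W$ over $F$ is \emph{of norm type} if
$h = N \circ \varphi$ for some linear map $\varphi: W \rightarrow F^2$. The
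zero form is of norm type.
\end{definition}

\begin{remark} \label{RemarkNormType} \rm
Let $h = N\circ\varphi$. The restriction of $h$ to a subspace is again of norm
type. So is any scalar multiple of $h$, since the norm is multiplicative and
surjective. The zero set of $h$ in $W$ is $\ker \varphi$. This is a subspace
of codimension at most $2$, and it lies in the radical of the polar form of
$h$. In particular, a product of two linearly independent linear forms is not
of norm type, because its zero set is not a subspace.
\end{remark}

\begin{lemma} \textbf{\emph{Criterion for minimality.}} \label{LemmaCriterion}
A tower of $r$ conics is $F$-minimized if and only if none of the forms
\begin{equation} \label{equation-criterion}
c_i - \sum_{j<i} \lambda_j Q_j, \qquad 1 \leq i \leq r, \quad
\lambda_1, \dots, \lambda_{i-1} \in F,
\end{equation}
is of norm type, as a form in $x, y_1, \dots, y_{i-1}$.
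\end{lemma}

\emph{Proof}. If the form \eqref{equation-criterion} equals $N\circ\varphi$,
then $Q_i + \sum_{j<i}\lambda_jQ_j$ vanishes on the subspace
$y_i = \varphi(x,y_1,\dots,y_{i-1})$. This subspace has codimension $2$, so
the tower is not $F$-minimized.

For the converse, let $V$ be the space of all the variables, and let
$\Lambda \subset F^r$ be a subspace of dimension $s \geq 1$ that vanishes on
$U \subset V$. Let $I$ be the set of indices which occur as the position of
the last nonzero coordinate of an element of $\Lambda$. Then $I$ has $s$
elements. For $i \in I$ choose $\lambda^{(i)} \in \Lambda$ whose last nonzero
coordinate is in position $i$ and equals $1$. Let $V_I \subset V$ be the
subspace given by $x=0$ and $y_j=0$ for all $j \notin I$. It has dimension
$2s$.

We claim that $U \cap V_I = 0$. Take a nonzero vector in $V_I$, and let $i$ be
the least index for which its coordinate $y_i$ is nonzero. Then $i \in I$. At
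this vector we have $Q_j=0$ for $j<i$, and $c_i=0$. Hence $Q_{\lambda^{(i)}}$
takes the value $N(y_i) \neq 0$, and the vector is not in $U$. This proves the
claim, and shows that $\codim U \geq 2s$.

Suppose that $\codim U = 2s$. Then $V = U \oplus V_I$. Let $i$ be the least
element of $I$, put $\lambda = \lambda^{(i)}$, and let $W \subset V$ be the
coordinate subspace of the variables $x, y_1, \dots, y_{i-1}$. There is a
linear map $\psi: W \rightarrow V_I$ with $\xi+\psi(\xi) \in U$ for all
$\xi \in W$. Let $\varphi(\xi)$ be the coordinate $y_i$ of $\psi(\xi)$. By the
choice of $i$, the coordinates $x, y_1, \dots, y_{i-1}$ of $\psi(\xi)$ are
zero. Therefore
$$
0 = Q_\lambda(\xi+\psi(\xi))
  = N(\varphi(\xi)) - c_i(\xi) + \sum_{j<i}\lambda_jQ_j(\xi)
$$
for all $\xi \in W$. A quadratic form is determined by its values, so one of
the forms \eqref{equation-criterion} is of norm type. If none of them is, we
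conclude that $\codim U > 2s$. $\square$

\section{Anisotropic systems with minimized reduction}
\label{SectionConstruction}

\subsection{The construction} \label{SubsectionConstruction}
Fix $r \geq q+1$. Choose a binary quadratic form $\tilde N$ over $\cO$ with
reduction $N$. Since $N$ is anisotropic, we have
\begin{equation} \label{equation-parity}
v(\tilde N(u,w)) = 2\min(v(u),v(w)) \qquad \text{for all } u,w \in K.
\end{equation}

Let $P_1, \dots, P_{q+1}$ be the points of $\PP^1(F)$. For each $i$ choose a
nonzero linear form $\ell_i \in F[x_1,x_2]$ that vanishes at $P_i$, and a
linear form $L_i \in \cO[x_1,x_2]$ that lifts it. The indices of these points
and linear forms are read modulo $q+1$. Put
$$
L_i' = L_i + \pi L_{i+1}.
$$
This is a second lift of $\ell_i$.

Our variables are the pair $x=(x_1,x_2)$, the pairs $y_i=(u_i,w_i)$ for
$1 \leq i \leq r$, and further pairs $z_i$ for $q+1 < i \leq r$. Their number
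is
$$
2+2r+2(r-q-1) = 4r-2q.
$$
Our forms are
\begin{align*}
\tilde Q_i &= \tilde N(y_i) - L_i(x)L'_{i+1}(x)
   && \text{for } 1 \leq i \leq q+1, \\
\tilde Q_i &= \tilde N(y_i) + \pi \tilde N(z_i) - u_{i-1}w_{i-1}
   && \text{for } q+1 < i \leq r.
\end{align*}
Their reductions $Q_1, \dots, Q_r$ do not involve the $z_i$. They form a tower
of conics in the remaining $2r+2$ variables, with
\begin{equation} \label{equation-tower}
c_i = \ell_i\,\ell_{i+1} \quad (i \leq q+1), \qquad
c_i = u_{i-1}w_{i-1} \quad (i>q+1).
\end{equation}

\begin{lemma} \label{LemmaMinimized}
The tower \eqref{equation-tower} is $F$-minimized.
\end{lemma}

\emph{Proof}. By Lemma \ref{LemmaCriterion} it is enough to show that
$h = c_i - \sum_{j<i}\lambda_jQ_j$ is never of norm type. We argue by
induction on $i$.

Let $i \leq q+1$. If all the $\lambda_j$ are zero, then $h=\ell_i\ell_{i+1}$,
and Remark \ref{RemarkNormType} applies. Suppose that $\lambda_k \neq 0$ for
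some $k<i$, and that $h$ is of norm type. We have
$$
h = \Bigl(c_i + \sum_{j<i}\lambda_jc_j\Bigr)(x) - \sum_{j<i}\lambda_jN(y_j).
$$
The variables $y_k$ occur only in the term $\lambda_kN(y_k)$, whose polar form
is nondegenerate. Hence the radical of the polar form of $h$ lies in the
subspace $y_k=0$. By Remark \ref{RemarkNormType}, the zero set of $h$ is a
subspace of codimension at most $2$ inside this radical, so it is the whole
subspace $y_k=0$. Consequently $\lambda_j=0$ for $j \neq k$, and
$c_i+\lambda_kc_k=0$. Comparing zeros in $\PP^1(F)$ gives
$\{P_i,P_{i+1}\} = \{P_k,P_{k+1}\}$. This is impossible, because $i \neq k$
and $q+1 \geq 3$.

Now let $i>q+1$. If $\lambda_{i-1}=0$, then the restriction of $h$ to the
coordinate plane of $y_{i-1}$ is $u_{i-1}w_{i-1}$, which is not of norm type.
If $\lambda_{i-1} \neq 0$, then the restriction of $h$ to the subspace
$y_{i-1}=0$ is
$$
\lambda_{i-1}\Bigl(c_{i-1} - \sum_{j<i-1}
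   \frac{\lambda_j}{\lambda_{i-1}}\,Q_j\Bigr),
$$
which is not of norm type by the induction hypothesis. In both cases Remark
\ref{RemarkNormType} shows that $h$ is not of norm type. $\square$

\subsection{Proof of Theorem \ref{TheoremAnisotropic}}
The reduction of $\tilde Q_1, \dots, \tilde Q_r$ is $F$-minimized, by Lemma
\ref{LemmaMinimized} and the observation on unused variables in subsection
\ref{SubsectionNotation}. It remains to show that any common zero $(x,y,z)$
over $K$ is trivial.

Suppose that $x \neq 0$. After scaling we may assume that
$\min(v(x_1),v(x_2))=0$. Then $x$ reduces to one of the points $P_i$, and
$L_j(x)$ and $L'_j(x)$ are units for all $j \neq i$. Both $L_i(x)$ and
$L'_i(x)$ are divisible by $\pi$, and their difference $\pi L_{i+1}(x)$ has
valuation $1$. So at least one of them has valuation exactly $1$. Hence at
least one of the two products
$$
L_i(x)L'_{i+1}(x), \qquad L_{i-1}(x)L'_i(x)
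$$
has valuation $1$. But the first $q+1$ equations say that both products are
values of $\tilde N$. This contradicts \eqref{equation-parity}.

Thus $x=0$, and the first $q+1$ equations give $y_1=\dots=y_{q+1}=0$. Let
$i>q+1$, and assume that $y_{i-1}=0$. Then
$\tilde N(y_i)+\pi\tilde N(z_i)=0$. By \eqref{equation-parity} the first term
is zero or has even valuation, and the second is zero or has odd valuation.
Hence $y_i=z_i=0$. By induction all coordinates vanish. $\square$

\section{Absence of nonsingular zeros} \label{SectionSingular}

The first assertion of Theorem \ref{TheoremSingular} follows from section
\ref{SectionConstruction} by Hensel's Lemma. We give a direct argument, which
also shows where the rank drops.

\subsection{Proof of Theorem \ref{TheoremSingular}}

\subsubsection{The first assertion.} \label{ProofSingularPart1}
Take the tower \eqref{equation-tower} and adjoin $n-2r-2$ unused variables.
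This system is $F$-minimized by Lemma \ref{LemmaMinimized}. Consider a zero
over $F$. The lines $\ell_i=0$ cover $F^2$, so $\ell_i(x)=0$ for some $i$.
Reading the index $i-1$ modulo $q+1$, we get $N(y_{i-1})=N(y_i)=0$, and hence
$y_{i-1}=y_i=0$. At our zero we therefore have
$$
dQ_{i-1} = -\ell_{i-1}(x)\,d\ell_i, \qquad dQ_i = -\ell_{i+1}(x)\,d\ell_i.
$$
These two differentials are linearly dependent, so the zero is singular.

\subsubsection{The second assertion.}
Take $k$ copies, in disjoint sets of variables, of the tower
\eqref{equation-tower} with $q+1$ conics. The Jacobian matrix is block
diagonal. By \ref{ProofSingularPart1}, each block has rank at most $q$ at any
zero over $F$. So the total rank is at most $kq=r-k$.

Put $\gamma = 2+\frac{1}{q+1}$. For a single copy, the inequality
\begin{equation} \label{equation-slope}
\codim U \geq \gamma \dim\Lambda
\end{equation}
holds whenever $\Lambda$ vanishes on $U$. This follows from Lemma
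\ref{LemmaMinimized}, because $2s+1 \geq \gamma s$ for $s \leq q+1$. It is
therefore enough to show that \eqref{equation-slope} passes from two systems,
on spaces $V_1$ and $V_2$, to their union on $V_1 \oplus V_2$.

Let $\Lambda \subset F^{r_1}\oplus F^{r_2}$ vanish on
$U \subset V_1\oplus V_2$. Put $\Lambda_1 = \Lambda \cap F^{r_1}$, and let
$\Lambda_2$ be the projection of $\Lambda$ to $F^{r_2}$. Let $U_1$ be the
projection of $U$ to $V_1$, and put $U_2 = U \cap V_2$. Then $\Lambda_1$
vanishes on $U_1$ and $\Lambda_2$ vanishes on $U_2$. Hence
$$
\codim U = \codim_{V_1}U_1 + \codim_{V_2}U_2
\geq \gamma(\dim\Lambda_1+\dim\Lambda_2) = \gamma\dim\Lambda,
$$
as required. $\square$

\begin{remark} \rm
The obstruction comes only from the size of the field. The tower
\eqref{equation-tower} with $q+1$ conics has a nonsingular zero over every
proper finite extension $F'$ of $F$. Indeed, choose $x$ representing a point
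of $\PP^1(F') \setminus \PP^1(F)$. Then all $c_i(x)$ are nonzero, and they are
values of $N$ over $F'$, since a nondegenerate binary form over a finite field
represents every element. The resulting $y_i$ are nonzero, so the zero is
nonsingular.
\end{remark}

\section{A linear bound for towers} \label{SectionLinearBound}

Let $Q_1, \dots, Q_r$ be any tower of conics over $F$. We try to build a zero
at random. Choose $x \in F^m$ uniformly. Suppose that
$x, y_1, \dots, y_{i-1}$ have been chosen. If $c_i$ vanishes there, we stop.
Otherwise we choose $y_i$ uniformly among the $q+1$ solutions of $N(y_i)=c_i$.
Denote by $A_i$ the event that $y_1, \dots, y_i$ all get chosen. Thus $A_0$ is
certain, and $Q_1, \dots, Q_i$ vanish on $A_i$.

\begin{lemma} \label{LemmaProbability}
Let $0 \leq i \leq r$. The following holds for forms over $F$ in the variables
$x, y_1, \dots, y_i$.
\begin{enumerate}
\item If $\ell$ is a nonzero linear form, then
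$\Prob(A_i \text{ and } \ell=0) \leq 2/q$.
\item If $g$ is a quadratic form outside the linear span of $Q_1, \dots, Q_i$,
then $\Prob(A_i \text{ and } g=0) \leq 4/q$.
\end{enumerate}
\end{lemma}

\emph{Proof}. We use induction on $i$. For $i=0$ both assertions hold because
a nonzero polynomial of degree $d$ has at most $dq^{m-1}$ zeros in $F^m$. Let
$i \geq 1$. For $c \in F^\times$ the projective closure of the conic $N(y)=c$
is smooth, and hence geometrically irreducible. In particular a line meets it
in at most two points.

If $\ell$ does not involve $y_i$, then (1) follows from the induction
hypothesis, as $A_i \subset A_{i-1}$. If $\ell$ involves $y_i$, then for fixed
values of the earlier variables the equation $\ell=0$ defines a line in the
plane of $y_i$. The probability in (1) is then at most $2/(q+1)$.

For (2), let $b(y_i)$ be the part of $g$ which is quadratic in $y_i$. Suppose
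first that $b$ is not a scalar multiple of $N$. Then, for fixed values of the
earlier variables with $c_i \neq 0$, the polynomial $g$ in $y_i$ is not
divisible by $N(y_i)-c_i$. By B\'ezout's Theorem it vanishes at no more than
four points of the conic. The probability in (2) is then at most $4/(q+1)$.

Suppose next that $b = \mu N$ with $\mu \in F$. Replacing $g$ by $g-\mu Q_i$
changes neither the hypothesis nor the event in (2). So we may assume that
$$
g = \ell' u_i + \ell'' w_i + g_0,
$$
where $\ell'$, $\ell''$ and $g_0$ are forms in $x, y_1, \dots, y_{i-1}$. If
$\ell'=\ell''=0$, then $g_0$ lies outside the span of $Q_1, \dots, Q_{i-1}$,
and the induction hypothesis applies. Otherwise we may assume that $\ell'$ is
not the zero form. By (1), the probability that $A_{i-1}$ holds and $\ell'$
vanishes is at most $2/q$. When $\ell'$ does not vanish, the equation $g=0$
defines a line in the plane of $y_i$. The probability in (2) is therefore at
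most $2/q+2/(q+1) \leq 4/q$. $\square$

\subsection{Proof of Theorem \ref{TheoremTowers}}
Assume that the tower is $F$-minimized and that $q>4r$. The zero form is of
norm type, so Lemma \ref{LemmaCriterion} shows that $c_i$ lies outside the
span of $Q_1, \dots, Q_{i-1}$, for every $i$. By Lemma \ref{LemmaProbability},
$$
1-\Prob(A_r) = \sum_{i=1}^r \Prob(A_{i-1} \text{ and } c_i=0)
\leq \frac{4r}{q} < 1.
$$
Hence there is a common zero over $F$ at which every $y_i$ is nonzero. The
form $Q_i$ does not involve $y_j$ for $j>i$. Its differential with respect to
$y_i$ is nonzero at this zero, because the polar form of $N$ is nondegenerate.
So $dQ_1, \dots, dQ_r$ are linearly independent there, and the zero is
nonsingular. $\square$

\end{document}
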